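# A short proof of the existence of measure-valued traveling waves in a mutation–competition model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griette proved that a Fisher–KPP equation with integral mutation and nonlocal competition in a trait variable has a measure-valued traveling wave of speed $c^*=2\sqrt{-\lambda_1}$. We give a short, self-contained proof, based on one application of Schauder's theorem and one passage to the limit. It uses no regularization and no eigenfunction. It needs only continuous coefficients and gives a wave for every $c\ge c^*$. We also show that no wave exists for $c<c^*$.

## 1. Introduction

Consider the equation
$$
u_t=u_{xx}+\mu(M\star u-u)+u\,(a(y)-K\star u),\qquad x\in\mathbb R,\quad y\in Y:=\overline\Omega, \tag{1}
$$
where $(K\star p)(y)=\int_Y K(y,z)\,p(dz)$. We assume only the following.

**(H)** The set $\Omega\subset\mathbb R^n$ is nonempty, bounded and open, $\mu>0$, $a\in C(Y)$, and $M,K\in C(Y\times Y)$ are strictly positive.

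### Notation and definitions

We write $dy$ for Lebesgue measure on $\Omega$. For a finite signed measure $p$ on $Y$, let $\|p\|$ be its total variation norm and let $\langle p,f\rangle=\int f\,dp$. Set $J=\mu M$ and $b=a-\mu$, and define
$$
Lp=(J\star p)\,dy+bp,\qquad F(p)=Lp-(K\star p)\,p .
$$
Thus (1) reads $u_t=u_{xx}+F(u)$. For $f\in C(Y)$ we have $\langle Lp,f\rangle=\langle p,L^*f\rangle$, where $L^*f$ is the continuous function
$$
L^*f(z)=\int J(y,z)f(y)\,dy+b(z)f(z).
$$
Identifying a function $\varphi$ with $\varphi\,dy$, the generalized principal eigenvalue $\lambda_1$ of [8, Definition 2.2] is given by
$$
r:=-\lambda_1=\inf\{\rho\in\mathbb R:\ L\varphi\le\rho\varphi\ \text{ for some }\varphi\in C(Y),\ \varphi>0\}. \tag{2}
$$

Following [8, Definition 2.6], a *traveling wave of speed $c$* is a nonnegative, locally finite measure $u(x,dy)\,dx$ on $\mathbb R\times Y$, given by a measurable family $u(x)$ of finite measures, with two properties.

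First, $-u_{xx}-cu_x=F(u)$ in the sense of distributions. That is, $(K\star u)u$ is locally finite and
$$
\int_{\mathbb R}\langle u(x),c\zeta_x-\zeta_{xx}\rangle\,dx=\int_{\mathbb R}\langle F(u(x)),\zeta\rangle\,dx. \tag{3}
$$
As in [8, §5.4], the test functions are all compactly supported $\zeta$ on $\mathbb R\times Y$ with $\zeta,\zeta_x,\zeta_{xx}$ continuous.

Second, for every nonzero $\zeta\ge0$ in $C_c(\mathbb R\times Y)$,
$$
\liminf_{t\to+\infty}\int\langle u(x),\zeta(x+t,\cdot)\rangle\,dx>0,\qquad
\lim_{t\to-\infty}\int\langle u(x),\zeta(x+t,\cdot)\rangle\,dx=0. \tag{4}
$$

For $f\in C(Y)$ we abbreviate $u_f(x)=\langle u(x),f\rangle$.

### Previous results

Griette [8, Theorem 2.7] proved that a wave of speed $c^*=2\sqrt{-\lambda_1}$ exists when $\lambda_1<0$. In addition to (H), he assumes that:

- $\Omega$ is connected with $C^3$ boundary;
- $a,M,K$ are Hölder continuous and $\int M(y,z)\,dy=1$;
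- $a$ is nonconstant and attains its maximum only inside $\Omega$;
- $\mu<\sup a-\sup_{\partial\Omega}a^+$.

He leaves open existence for $c>c^*$ and nonexistence for $c<c^*$.

The equation has no comparison principle and no smoothing in $y$. The operator $L$ may have no principal eigenfunction [6, 7], and waves can have a singular part [8, Remark 2.8].

To our knowledge, the proof in [8] is the only one available. It adds a viscosity $\varepsilon\Delta_y$ and proves convergence of the principal eigenvalues. It then builds stationary states by global bifurcation, and solutions in a box by Leray–Schauder continuation in the speed. The limits at infinity are controlled through an auxiliary family of waves with extra self-competition, sliding arguments and a Harnack inequality. Finally the viscosity is removed, using a disintegration lemma and a double approximation of the nonlinear term.

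The full range of speeds is known in related models with a principal eigenfunction. See Alfaro, Coville and Raoul [1] for diffusive mutations, and Girardin [9] for finitely many traits.

### New results

**Theorem 1.** *Assume (H) and $\lambda_1<0$. For every $c\ge c^*=2\sqrt{-\lambda_1}$, equation (1) has a traveling wave $u$ of speed $c$. The map $x\mapsto u(x)$ is bounded and Lipschitz in total variation. For every $f\in C(Y)$, the function $u_f$ is $C^2$ and*
$$
-u_f''-cu_f'=\langle F(u),f\rangle. \tag{5}
$$
*Moreover, for some $\delta>0$,*
$$
u(x)\ge\delta\,dy\quad\text{for all }x\le0,\qquad\lim_{x\to+\infty}\|u(x)\|=0. \tag{6}
$$

The case $c=c^*$ contains Griette's theorem. The next result is not needed for Theorem 1. It shows that the range of speeds is sharp.

**Theorem 2.** *Under the same assumptions, there is no traveling wave of speed $c<c^*$.*

The proof of Theorem 1 rests on three observations.

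1. The map $F$ is weak-\* continuous on bounded sets, so one can work with measures from the start.
2. A suitably weighted mass $w=u_\psi$ is a supersolution of the scalar KPP equation. For a solution on $\mathbb R$, the single condition $0<w(0)<1$ then forces the behavior at both ends.
3. On $[-\ell,\ell]$, the feedback boundary condition $w(\pm\ell)=(\frac12-w(0))^+$ forces $\frac14\le w(0)\le\frac12$ whenever $c\ge c^*$. So the speed is prescribed, and the critical case needs no separate treatment.

Beyond calculus, we use only the theorems of Hahn–Banach, Riesz, Banach–Alaoglu, Arzelà–Ascoli and Schauder. The last states that a continuous self-map of a nonempty compact convex subset of a normed space has a fixed point. No result of [8] is used.

Several ingredients are familiar. Approximation on bounded intervals with a normalization at the origin goes back to [4]. Monotonicity of a nonlocal wave where it is small is exploited in [3]. Adding a multiple of the unknown to obtain a positive fixed-point operator is standard; see [10]. Scalar relations for the total mass appear in [8] and, for systems with nonlocal dispersal, in [5]. Lemma 3 is a Collatz–Wielandt type statement in the spirit of [2, 6].

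## 2. Three lemmas

From now on $r>0$. Put $j_0=\min J$, $k_0=\min K$ and $k_1=\max K$. All three are positive.

**Lemma 3.**

*(a) If $\sigma>r$ and a finite measure $p\ge0$ satisfies $Lp\ge\sigma p$, then $p=0$.*

*(b) If $0<\rho<r$, there is a strictly positive $\psi\in C(Y)$ such that*
$$
\langle F(p),\psi\rangle\ge\rho\,\langle p,\psi\rangle\bigl(1-\langle p,\psi\rangle\bigr)\quad\text{for all finite measures }p\ge0. \tag{7}
$$

*Proof.* (a) By (2), there is a continuous $\varphi>0$ with $0<J\star\varphi<(\sigma-b)\varphi$. Hence $\sigma-b>0$, and by compactness $J\star\varphi\le\kappa(\sigma-b)\varphi$ for some $\kappa<1$. The hypothesis reads
$$
p\le\frac{J\star p}{\sigma-b}\,dy .
$$
This gives $p\le t\varphi\,dy$ for some $t>0$. It also improves any such bound to $p\le\kappa t\varphi\,dy$. Iterating, we get $p=0$.

(b) We first find a continuous $\psi>0$ with $L^*\psi>\rho\psi$. Suppose there is none. Then the convex cone $\{L^*\psi-\rho\psi:\psi>0\}$ is disjoint from the open convex cone of strictly positive functions in $C(Y)$. Separating them gives a nonzero measure $p\ge0$ with $\langle p,L^*\psi-\rho\psi\rangle\le0$ for all $\psi>0$. In other words,
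$$
(J\star p)\,dy\le(\rho-b)\,p .
$$
The left side gives positive mass to every nonempty relatively open subset of $Y$, so $b\le\rho$ on $Y$. Take $\rho'\in(\rho,r)$ and set $\varphi=(J\star p)/(\rho'-b)$. This function is continuous and positive, and $\varphi\,dy\le p$. Therefore
$$
J\star\varphi\le J\star p=(\rho'-b)\varphi .
$$
So $L\varphi\le\rho'\varphi$, contradicting (2).

Now multiply $\psi$ by a constant so that $\psi\ge k_1/\rho$. For $p\ge0$ we then have $K\star p\le k_1\|p\|\le\rho\langle p,\psi\rangle$ and $\langle Lp,\psi\rangle\ge\rho\langle p,\psi\rangle$. These give (7). ∎

The next lemma concerns functions $w\ge0$ satisfying
$$
-w''-cw'\ge\rho\,w(1-w), \tag{8}
$$
where $\rho>0$. For such a function, $e^{cx}w'$ is nonincreasing on any interval where $w\le1$, and strictly decreasing where $0<w<1$.

**Lemma 4.** *Let $c\ge0$. Let $w\in W^{2,1}_{\rm loc}(\mathbb R)\subset C^1(\mathbb R)$ be nonnegative and satisfy (8) a.e. If $0<w(0)<1$, then $w\ge w(0)$ on $(-\infty,0]$ and $w(+\infty)=0$.*

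*Proof.* We claim that $w'(x_0)<0$ whenever $0<w(x_0)<1$. Suppose instead that $w'(x_0)\ge0$, and let $(x_1,x_0]$ be the largest interval ending at $x_0$ on which $w<1$. On it $e^{cx}w'$ is nonincreasing, so $w'\ge0$ and $w\le w(x_0)<1$. Hence $x_1=-\infty$. Since $e^{cx}w'$ decreases strictly near $x_0$, there is $\eta>0$ with $w'(x)\ge\eta e^{-cx}$ for all $x\le x_0-1$. As $c\ge0$, this makes $w$ negative near $-\infty$, a contradiction.

So $w$ meets the level $w(0)$ only with negative slope, and therefore only once. Thus $w>w(0)$ on $(-\infty,0)$ and $w<w(0)$ on $(0,\infty)$.

On $(0,\infty)$ we have $w'\le0$, by the claim and because $w'=0$ at any zero of $w$. Hence $m=w(+\infty)$ exists. If $m>0$, then $(w'+cw)'\le-\rho m(1-w(0))<0$ on $(0,\infty)$. This gives $w'\to-\infty$, which is impossible. ∎

Fix $\rho=r/2$, a function $\psi$ as in Lemma 3(b), and a measure $q\ge0$ with $\langle q,\psi\rangle=1$. Define
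$$
R=\max\Bigl(\|q\|,\frac{\|L^*1\|_\infty}{k_0}\Bigr),\qquad h=\frac1{\|b\|_\infty+k_1R},
$$
$$
P=\{p\ge0:\|p\|\le R\},\qquad\Phi(p)=p+hF(p).
$$
We give the convex set $P$ the weak-\* topology, for which it is compact. On $P$ this topology is induced by the norm
$$
\|p\|_*=\sum_{i\ge1}2^{-i}|\langle p,f_i\rangle|\le\|p\|,
$$
where $(f_i)$ is a dense sequence in the unit ball of $C(Y)$.

**Lemma 5.** *The map $\Phi$ sends $P$ continuously into $P$, and $\Phi(p)\ge hj_0\|p\|\,dy$ for $p\in P$.*

*Proof.* By the choice of $h$,
$$
\Phi(p)=h(J\star p)\,dy+(1+hb-hK\star p)\,p\ge hj_0\|p\|\,dy .
$$
Let $N=\|p\|\le R$. Since $L^*1\le k_0R$ and $hk_0N\le1$,
$$
\|\Phi(p)\|=\langle\Phi(p),1\rangle\le N+hk_0N(R-N)\le R .
$$

Now let $p_k\to p$ in $P$. The functions $K\star p_k$ are equicontinuous and converge pointwise to $K\star p$, so they converge uniformly. Hence, for every $f\in C(Y)$,
$$
\langle F(p_k),f\rangle=\langle p_k,\;L^*f-f\,(K\star p_k)\rangle\longrightarrow\langle F(p),f\rangle. \qquad ∎
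$$

## 3. Proof of Theorem 1

Fix $c\ge c^*$ and set $\Lambda=2R(1+c+1/h)$.

### Step 1. A solution on a bounded interval

Let $\ell\ge1$ and $I=[-\ell,\ell]$. For $g\in C(I)$ and $\beta\in\mathbb R$, consider the scalar linear problem
$$
v-h(v''+cv')=g\ \text{ on }I,\qquad v(\pm\ell)=\beta .
$$
Evaluating the equation at an interior extremum shows that
$$
\min(\beta,\min g)\le v\le\max(\beta,\max g). \tag{9}
$$
This gives uniqueness, and hence existence, of a solution $v=S(g,\beta)\in C^2(I)$. It is linear in $(g,\beta)$.

Suppose $|g|,|\beta|\le A$. Then $|v|\le A$ and $|(v'+cv)'|\le2A/h$. By the mean value theorem, every unit subinterval of $I$ contains a point where $|v'|\le2A$. Integrating from that point gives
$$
|v'|\le2A(1+c+1/h)\quad\text{on }I. \tag{10}
$$

Let $X$ be the set of maps $u:I\to P$ such that $u_f$ is $\Lambda\|f\|_\infty$-Lipschitz for every $f\in C(Y)$. Equivalently, $u$ is $\Lambda$-Lipschitz in total variation. The set $X$ is nonempty and convex. By Arzelà–Ascoli, it is compact for the norm $\sup_I\|u(x)\|_*$.

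For $u\in X$, put
$$
s(u)=\bigl(\tfrac12-u_\psi(0)\bigr)^+\in[0,\tfrac12],
$$
and define $Tu$ by
$$
(Tu)_f=S\bigl(\langle\Phi(u(\cdot)),f\rangle,\ s(u)\langle q,f\rangle\bigr),\qquad f\in C(Y).
$$
Both $\Phi(u(x))$ and $s(u)q$ lie in $P$. By (9), for each $x$ the map $f\mapsto(Tu)_f(x)$ is therefore a positive linear functional of norm at most $R$, that is, an element of $P$. By (10) with $A=R\|f\|_\infty$, we have $Tu\in X$.

The map $T$ is continuous. Indeed, let $u^k\to u$ in $X$. Then $s(u^k)\to s(u)$. Also $\langle\Phi(u^k),f\rangle\to\langle\Phi(u),f\rangle$ uniformly on $I$, because $\langle\Phi(\cdot),f\rangle$ is uniformly continuous on $P$. By (9), $(Tu^k)_f\to(Tu)_f$ uniformly for each $f$, so $Tu^k\to Tu$ in $X$.

Schauder's theorem gives a fixed point $u\in X$. Since $\Phi(p)=p+hF(p)$, it solves (5) on $I$, with $u(\pm\ell)=s(u)q$.

### Step 2. The value at the origin

Write $w=u_\psi$ and $s=s(u)$. By (5) and (7), $w$ satisfies (8), and $w(\pm\ell)=s$. We show that
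$$
\tfrac14\le w(0)\le\tfrac12. \tag{11}
$$

Let
$$
\chi(x)=e^{cx/2}\cos\frac{\pi x}{2\ell},\qquad\sigma=\frac{c^2}4+\frac{\pi^2}{4\ell^2}.
$$
Then $\chi''-c\chi'=-\sigma\chi$ and $\chi(\pm\ell)=0$. So for $v\in W^{2,1}(I)$,
$$
\int_I\chi\,(-v''-cv')\,dx=\sigma\int_I\chi v\,dx+\bigl[\chi'v\bigr]_{-\ell}^{\ell}. \tag{12}
$$
Since $c\ge c^*$, we have $\sigma>r$.

Suppose $s=0$, so that $u(\pm\ell)=0$. Define a measure $p\ge0$ by $\langle p,f\rangle=\int_I\chi u_f\,dx$. For $f\ge0$, (12) and (5) give
$$
\sigma\langle p,f\rangle=\int_I\chi\,\langle F(u),f\rangle\,dx\le\int_I\chi\,\langle u,L^*f\rangle\,dx=\langle Lp,f\rangle .
$$
By Lemma 3(a), $p=0$, and so $u\equiv0$. But then $s=\frac12$, a contradiction. Hence $s=\frac12-w(0)>0$.

Next, $w\ge s$ on $I$. Otherwise, let $(x_1,x_2)$ be a component of $\{w<s\}$. Then $w(x_1)=w(x_2)=s$ and $w'(x_1)\le0$. Since $e^{cx}w'$ is nonincreasing on this component, $w'\le0$ throughout it. So $w$ cannot return to the value $s$ at $x_2$, a contradiction.

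Thus $w(0)\ge\frac12-w(0)>0$, which proves (11).

### Step 3. A solution on the line

Let $u^\ell$ be the solution just constructed. Neither $P$ nor $\Lambda$ depends on $\ell$. By Arzelà–Ascoli, along a sequence $\ell\to\infty$ the maps $u^\ell$ converge locally uniformly in $\|\cdot\|_*$ to a map $u:\mathbb R\to P$. The limit is $\Lambda$-Lipschitz in total variation.

For each $f$, we have $u^\ell_f\to u_f$ and, by Lemma 5, $\langle F(u^\ell),f\rangle\to\langle F(u),f\rangle$, both locally uniformly. So (5) holds on $\mathbb R$ in the sense of distributions. Its right side is continuous, so $u_f\in C^2(\mathbb R)$.

### Step 4. Behavior at infinity

The function $w=u_\psi$ satisfies (8) and (11). By Lemma 4, $w\ge\frac14$ on $(-\infty,0]$ and $w(+\infty)=0$. Since $\psi$ is continuous and strictly positive,
$$
\|u(x)\|\ge\frac1{4\|\psi\|_\infty}\quad\text{for }x\le0,\qquad\lim_{x\to+\infty}\|u(x)\|=0.
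$$

Mutation spreads this lower bound over all traits. Let $\nu_-<0<\nu_+$ be the roots of $h(\nu^2+c\nu)=1$. The operator $1-h(\partial_x^2+c\partial_x)$ has the positive, integrable Green function
$$
G(t)=\frac{\min(e^{\nu_-t},e^{\nu_+t})}{h(\nu_+-\nu_-)},
$$
and it annihilates no nonzero bounded function on $\mathbb R$. It maps the bounded function $u_f$ to $\langle\Phi(u),f\rangle$. So for $f\ge0$ and $x\le0$, Lemma 5 gives
$$
u_f(x)=\int_{\mathbb R}G(t)\,\langle\Phi(u(x-t)),f\rangle\,dt\ge\delta\int f\,dy,\qquad
\delta:=\frac{hj_0}{4\|\psi\|_\infty}\int_0^\infty G(t)\,dt .
$$
This proves (6).

It remains to check the definition of a traveling wave. For each Borel set $B\subset Y$, the function $x\mapsto u(x)(B)$ is bounded and Lipschitz. So the family $u(x)$ is measurable, and both $u$ and $(K\star u)u$ are locally finite. The limits (4) follow directly from (6).

By (5), identity (3) holds for finite sums of products $\theta(x)f(y)$ with $\theta\in C_c^2(\mathbb R)$ and $f\in C(Y)$. Given a general test function $\zeta$, take a continuous partition of unity $(g_i)$ on $Y$ and points $y_i\in\operatorname{supp}g_i$. As the diameters of the supports tend to zero, $\sum_i\zeta(x,y_i)g_i(y)$ converges uniformly to $\zeta$, together with its first two $x$-derivatives. These sums are supported in a fixed compact set, so (3) holds for $\zeta$. ∎

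## 4. Proof of Theorem 2

Suppose $u$ is a traveling wave of speed $c<c^*$. Choose $\rho\in(0,r)$, with $\rho>c^2/4$ if $c>0$. Take $\psi$ from Lemma 3(b) for this $\rho$, and set $w=u_\psi$.

By (3), $-w''-cw'=\langle F(u),\psi\rangle\in L^1_{\rm loc}$. After modification on a null set, $w$ therefore belongs to $W^{2,1}_{\rm loc}(\mathbb R)$ and satisfies
$$
\rho w(1-w)\le-w''-cw'\le Cw\quad\text{a.e.},\qquad C:=\|L^*\psi/\psi\|_\infty .
$$
Multiply the upper bound by $(1-|t-x|)^2$ and integrate by parts over $t\in[x-1,x+1]$. This gives
$$
4w(x)\le(2+2|c|+C)\int_{x-1}^{x+1}w(t)\,dt .
$$
By the second condition in (4), it follows that $w(+\infty)=0$. By the first, $w\not\equiv0$.

*Case $c\le0$.* Pick $x_0$ with $0<w(x_0)<1$. Apply Lemma 4 to $x\mapsto w(x_0-x)$, which satisfies (8) with speed $-c\ge0$. We get $w\ge w(x_0)$ on $[x_0,\infty)$, a contradiction.

*Case $0<c<c^*$.* Choose $\ell$ so large that $\sigma=c^2/4+\pi^2/(4\ell^2)<\rho$. Apply (12) to $v=w(\cdot+t)$. The boundary term is nonpositive, so
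$$
\int_{-\ell}^{\ell}\chi\,v\,\bigl(\rho(1-v)-\sigma\bigr)\,dx\le0 .
$$
For all large $t$, the last factor is positive on $[-\ell,\ell]$. Hence $w$ vanishes near $+\infty$.

Let $x_0=\sup\{x:w(x)>0\}$, so that $w(x_0)=w'(x_0)=0$. Since $e^{cx}w'$ is nonincreasing near $x_0$, we have $w'\ge0$, and hence $w\le0$, just to the left of $x_0$. This contradicts the definition of $x_0$. ∎
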